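# Optimal rates for the diffusion limit of random walks on partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The up–down Markov chains attached to the z-measures on partitions of $n$ converge to diffusions on the Thoma simplex. We find the exact order of the error in this limit theorem, for every Jack parameter. At positive times, the chain and the diffusion can be coupled so that each row and each column of the diagram is off by a bounded number of boxes on average, and the total error is of order $\log n$ boxes. For Lipschitz test functions, the semigroups converge at the rate $n^{-1}$ away from time zero and at the rate $n^{-1/2}$ uniformly in time. All these estimates have matching lower bounds. We also prove a local limit theorem and show that the dynamics contracts a Kantorovich distance at the rate given by the spectral gap.

**Keywords:** Thoma simplex; z-measures; up–down chains; rate of convergence; coupling.

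**Contents.** Introduction. 1. The z-measures and their diffusions. 2. The quadrant inequalities. 3. Coupling in equilibrium. 4. The local limit theorem. 5. Lower bounds. 6. Contraction. 7. The rate uniformly in time. References.

## Introduction

Borodin and Olshanski [BO] proved that certain random walks on Young diagrams with $n$ boxes converge, as $n\to\infty$, to infinite-dimensional diffusions. Olshanski [Ol1] extended the theorem from the Jack parameter $\theta=1$ to all $\theta>0$. These theorems give no error estimate. Our aim is to determine the size of the error.

**The Thoma simplex.** The state space $\Omega$ of the diffusions consists of the pairs $\omega=(\alpha,\beta)$ of nonincreasing nonnegative sequences with $\gamma:=1-\sum\alpha_i-\sum\beta_j\ge0$. We list the $\alpha_i$ and $\beta_j$ in one sequence $x_1,x_2,\dots$, in a fixed order described in §1.3. For $\theta=1$ the order is $\beta_1,\alpha_1,\beta_2,\alpha_2,\dots$.

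To $\omega$ we attach the probability measure
$$\rho_\omega=\gamma\delta_0+\sum_i\operatorname{Leb}|_{[0,\alpha_i]}+\theta^{-1}\sum_j\operatorname{Leb}|_{[-\theta\beta_j,0]}$$
on $[-\theta,1]$. It is the continuous analogue of the distribution of the contents of a diagram. Let $d(\omega,\omega')=W_1(\rho_\omega,\rho_{\omega'})$, where $W_1$ is the Kantorovich distance on the line. The metric $d$ generates the usual compact topology of $\Omega$.

For random points $\omega,\omega'$ and $1\le K\le\infty$, put
$$\mathcal W(\omega,\omega')=\inf \mathbb E\,d(\omega,\omega'),\qquad 
\mathcal W_K(\omega,\omega')=\inf \mathbb E\sum_{r\le K}|x_r(\omega)-x_r(\omega')|.$$
The infima are over all couplings.

**The limit theorem.** Let $T_n$ be the transition operator of the $n$th up–down chain, $T(t)$ the semigroup of the diffusion, and $\iota_n$ the embedding of diagrams with $n$ boxes into $\Omega$. Write $\pi_nf=f\circ\iota_n$. The theorem of [BO] and [Ol1] states that
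$$\|T_n^{[n^2t]}\pi_nf-\pi_nT(t)f\|\to0,\qquad f\in C(\Omega),\tag{0.1}$$
in the supremum norm, uniformly for bounded $t$.

Start the chain at a diagram $\lambda$, and let $\omega_n(t)\in\Omega$ be the image of its position after $[n^2t]$ steps. Let $\omega(t)$ be the diffusion started at $\iota_n(\lambda)$.

**Results about the rate.** Fix $t_0>0$. We prove that for large $n$, uniformly in $\lambda$, in $t\ge t_0$, and in $K$,
$$\mathcal W_K(\omega_n(t),\omega(t))\asymp\frac{\min(K,\log n)}n,\qquad \mathcal W(\omega_n(t),\omega(t))\asymp\frac1n\tag{0.2}$$
(Theorems 4.4 and 5.1). Here $\asymp$ means that the ratio of the two sides lies between positive constants. A single coupling attains all the upper bounds, and it can be chosen for several times at once.

Near time zero the error is larger (Theorem 7.1):
$$\sup_{t\ge0}\max_\lambda\mathcal W(\omega_n(t),\omega(t))\asymp\frac1{\sqrt n}.\tag{0.3}$$

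By Kantorovich duality, the left side of (0.1) is therefore at most $C\operatorname{Lip}_d(f)/n$ for $t\ge t_0$, and at most $C\operatorname{Lip}_d(f)/\sqrt n$ for all $t\ge0$. Neither order can be improved on the unit ball of Lipschitz functions.

**Results about the transition functions.** Two steps of the proof are of separate interest. The transition densities of the chains converge uniformly at the rate $1/n$ (Theorem 4.3). The semigroup $T(t)$ contracts $\mathcal W$ exponentially, and the best exponent is the spectral gap (Theorem 6.1).

**The method.** The obvious coupling samples a diagram from a point of $\Omega$. It misplaces about $\sqrt n$ boxes in a long row, so it cannot give (0.2). Instead we compare the growth of a random diagram with a dilation. In each quadrant of the plane, the rates of adding and removing a box satisfy two opposite inequalities. Coherency of the z-measures forces both to be equalities on average, up to a bounded error. Smoothing by a kernel with bounded spectrum then turns the difference between growth and dilation into a telescoping sum.

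**Earlier work.** The closest result known to us concerns a different model, in equilibrium. Arratia, Barbour, and Tavaré [ABT] showed that the optimal mean $\ell^1$ distance between the normalized cycle lengths of a uniform permutation and their Poisson–Dirichlet limit is asymptotic to $(\log n)/(4n)$.

Korotkikh [Ko] proved that the diffusions considered here have continuous transition densities. Zhou [Z] and Zhou and Zhou [ZZ] expressed these densities through a death process. The commutation relation in §4 is known from Fulman [F] and Petrov [P]. Féray and Rivera-Lopez [FR] derived from such a relation a general form of (0.1), together with the intertwining used in §7. The comparison in §6 is close to the monotonicity in dominance order proved for $\theta=1$ by Bufetov and Gorin [BG]. Lemma 7.2 adapts a majorization argument of O'Donnell and Wright [OW].

We do not determine the crossover between (0.2) and (0.3) for $1/n\ll t\ll1$. Nor do we treat couplings of whole trajectories in the uniform norm.

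**Organization of the paper.** In §1 we state the known facts that we use. In §2 we estimate the transition probabilities, and in §3 we couple the stationary distributions. The upper bounds in (0.2) are proved in §4 and the lower bounds in §5. In §6 we prove the contraction property, and in §7 we use it to obtain (0.3).

## 1. The z-measures and their diffusions

### 1.1. Parameters

Fix $\theta>0$ and a pair $(z,z')$ from one of the following two series.

- *Principal series:* $z'=\bar z\notin\mathbb R$.
- *Complementary series:* $\theta$ is rational, and $z,z'$ lie strictly between the same two consecutive points of $\mathbb Z+\theta\mathbb Z$.

For $\theta=1$ these are the parameters of [BO]. Put
$$w(c)=(z+c)(z'+c),\qquad \tau=zz'/\theta,\qquad \sigma_m=m(m-1+\tau).$$
On $\mathbb Z+\theta\mathbb Z$ the function $w$ is bounded below by a positive number. The letter $C$ denotes positive constants that depend only on $\theta,z,z'$, and on $t_0$ where that is present.

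### 1.2. The transition functions

Let $\mathbb Y_n$ be the set of Young diagrams with $n$ boxes. The content of the box $\square=(i,j)$ is $c(\square)=j-1-\theta(i-1)$. Define
$$\varphi(v)=\frac{v(v-1+\theta)}{(v-1)(v+\theta)}=1+\frac{\theta}{(v-1)(v+\theta)},\qquad 
G_\lambda(u)=\frac1u\prod_{\square\in\lambda}\varphi(u-c(\square)).$$
Then $\varphi(v)=\varphi(1-\theta-v)$, and
$$uG_\lambda(u)=1+\theta|\lambda|u^{-2}+\theta\sum_{\square\in\lambda}(2c(\square)+1-\theta)\,u^{-3}+\cdots.\tag{1.1}$$

The following description is due to Kerov [Ke]; see also [Ol1, §§4–5]. The poles of $G_\lambda$ are the contents of the addable boxes. Its zeros are the numbers $c(\square)+1-\theta$ for the removable boxes. Poles and zeros are simple and interlace. For addable and removable boxes respectively, put
$$U(\lambda,\square)=\frac{w(c(\square))}\theta\operatorname*{Res}_{u=c(\square)}G_\lambda(u),\qquad 
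D(\lambda,\square)=-\frac1\theta\operatorname*{Res}_{u=c(\square)+1-\theta}\frac1{G_\lambda(u)}.$$
These numbers are positive. For all other boxes we set them equal to $0$. For $\lambda\in\mathbb Y_n$, the up and down transition probabilities are
$$p^\uparrow(\lambda,\lambda+\square)=\frac{U(\lambda,\square)}{n+\tau},\qquad p^\downarrow(\lambda,\lambda-\square)=\frac{D(\lambda,\square)}n.$$
The up–down chain on $\mathbb Y_n$ has the matrix $T_n=p^\uparrow p^\downarrow$.

After $n$ up steps from the empty diagram, the distribution is the z-measure
$$M_n(\lambda)=\frac{n!}{(\tau)_n}\prod_{\square\in\lambda}\frac{w(c(\square))}{(a(\square)+\theta l(\square)+1)(a(\square)+\theta l(\square)+\theta)},\tag{1.2}$$
where $a$ and $l$ are the arm and leg lengths. We write $\mathbb E_n$ for expectation under $M_n$. The z-measures satisfy
$$M_n(\lambda)p^\uparrow(\lambda,\nu)=M_{n+1}(\nu)p^\downarrow(\nu,\lambda).\tag{1.3}$$

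### 1.3. Quadrants and coordinates

A *quadrant* is a set $Q_{k,l}=\{(i,j):i>k,\ j>l\}$ with $k,l\ge0$. Its *corner* $(k+1,l+1)$ has content $l-\theta k$.

Put $Q_0=Q_{0,0}$. If the corner of $Q_{r-1}$ has positive content, obtain $Q_r$ by deleting the first row of $Q_{r-1}$. Otherwise delete its first column. All these corners have contents in $(-\theta,1]$. Hence $Q_r=Q_{k_r,l_r}$ with
$$k_r=\frac r{1+\theta}+O(1),\qquad l_r=\frac{\theta r}{1+\theta}+O(1).\tag{1.4}$$

The *strip* $S_r=Q_{r-1}\setminus Q_r$ consists either of the boxes of positive content in some row $i$, or of the boxes of nonpositive content in some column $j$. We put $x_r=\alpha_i$ in the first case and $x_r=\beta_j$ in the second. Note that $x_r\le C/r$ on $\Omega$.

For a diagram $\lambda$, let
$$X_r=|\lambda\cap S_r|,\qquad R_r=|\lambda\cap Q_r|,\qquad \ell=\min\{r:R_r=0\}.$$
Thus $X_r>0$ exactly when $r\le\ell$. As in [KOO], the embedding $\iota_n:\mathbb Y_n\to\Omega$ is given by $x_r=X_r/n$. Every point of $\Omega$ is a limit of points $\iota_n(\lambda_n)$.

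Let $\rho_\lambda=n^{-1}\sum_{\square\in\lambda}\delta_{c(\square)/n}$. Comparing the measures strip by strip gives
$$W_1(\rho_\lambda,\rho_{\iota_n\lambda})\le C/n.\tag{1.5}$$
Testing against $1$-Lipschitz functions that vanish at $0$ gives
$$d\le Cd_*,\qquad\text{where}\quad d_*(\omega,\omega')=\sum_r|x_r(\omega)^2-x_r(\omega')^2|.\tag{1.6}$$
The series converges uniformly, so $d_*$ and $d$ are continuous metrics on the compact space $\Omega$.

For $\theta=1$, the embedding of [BO] differs from ours by $1/(2n)$ in at most $\ell+1$ coordinates, and by $O(1/n)$ in $d_*$. This does not affect the estimates below. We allow half-integer coordinates in §5 in order to cover that embedding too.

### 1.4. Jack functions

We use the following facts from [KOO, §§5–8]. Let $\mathcal P_\mu$ be the Jack functions, and define $\dim\mu>0$ by $p_1^m=\sum_{\mu\in\mathbb Y_m}\dim\mu\,\mathcal P_\mu$. The functions $\mathcal P_\mu$ and their shifted versions $\mathcal P^*_\mu$ are sums over reverse tableaux $\mathsf T$ of shape $\mu$, with the same weights $\psi_{\mathsf T}\ge0$:
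$$\mathcal P_\mu(y)=\sum_{\mathsf T}\psi_{\mathsf T}\prod_{\square\in\mu}y_{\mathsf T(\square)},\qquad 
\mathcal P^*_\mu(y)=\sum_{\mathsf T}\psi_{\mathsf T}\prod_{\square\in\mu}\bigl(y_{\mathsf T(\square)}-c(\square)\bigr).\tag{1.7}$$

Put $s_k(\lambda)=\sum_{\square\in\lambda}c(\square)^{k-1}$ and give $s_k$ the weight $k$. For $\mu\in\mathbb Y_m$, the function $\mathcal P^*_\mu(\lambda)$ is a polynomial of weight $m$ in $s_1,\dots,s_m$. Its part of top weight becomes $\mathcal P_\mu$ under $s_k\mapsto p_k/k$.

Symmetric functions are evaluated on $\Omega$ by $p_{j+1}\mapsto q_j$, where
$$q_j(\omega)=(j+1)\int x^j\rho_\omega(dx).$$
Thus $q_0=1$, and $q_j=\sum\alpha_i^{j+1}+(-\theta)^j\sum\beta_i^{j+1}$ for $j\ge1$.

Let $\Lambda^n_m$ be the kernel of $n-m$ down steps. Then
$$\Lambda^n_m(\lambda,\mu)=\frac{\dim\mu\;\mathcal P^*_\mu(\lambda)}{n^{\downarrow m}},\qquad n^{\downarrow m}=n(n-1)\cdots(n-m+1).$$
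The formula $\Lambda^\infty_m(\omega,\mu)=\dim\mu\,\mathcal P_\mu(\omega)$ defines Markov kernels, and $\Lambda^\infty_n\Lambda^n_m=\Lambda^\infty_m$. The measures $\iota_n(M_n)$ converge weakly to a probability measure $P$ on $\Omega$.

### 1.5. The limit process

By [BO, Theorem 5.1] and [Ol1, §9], the convergence (0.1) holds with a Feller semigroup $T(t)$ whose stationary distribution is $P$. By [Ol1, (1.5)], its generator $A$ satisfies
$$\frac{Aq_j}{j+1}=\bigl((1-\theta)j+z+z'\bigr)q_{j-1}-(j+\tau)q_j+\theta\sum_{a+b=j-2}q_aq_b,\qquad j\ge1.\tag{1.8}$$
By [Ol2], the support of $P$ is all of $\Omega$.

## 2. The quadrant inequalities

For a set $Q$ of boxes, let $U(\lambda,Q)$ and $D(\lambda,Q)$ be the sums over $\square\in Q$.

**Lemma 2.1.** *Let $Q$ be a quadrant whose corner has content $s$. For every diagram $\lambda$,*
$$D(\lambda,Q)\ge|\lambda\cap Q|,\qquad U(\lambda,Q)\le|\lambda\cap Q|+w(s)/\theta.$$

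*Proof.* Let $Q=Q_{k,l}$. We may assume that its corner belongs to $\lambda$ or is addable, since otherwise $U$, $D$, and $|\lambda\cap Q|$ all vanish. Regard $\kappa=\lambda\cap Q$ as a Young diagram. The product defining $G_\lambda$ telescopes along the first $k$ rows, and then along what remains of the first $l$ columns. This gives $G_\lambda(u)=H(u)G_\kappa(u-s)$, where
$$H(u)=\prod_{i\le k}\Bigl(1-\frac\theta{\lambda_i-\theta(i-1)-u}\Bigr)\prod_{j\le l}\Bigl(1-\frac1{u+\theta\lambda'_j-j+1}\Bigr).$$

The poles of $G_\kappa(u-s)$ lie in $I=[s-\theta\kappa_1',\,s+\kappa_1]$, and its zeros lie in the interior of $I$. We have $\lambda_i\ge l+\kappa_1$ for $i\le k$, and $\lambda'_j\ge k+\kappa'_1$ for $j\le l$. Hence $0\le H\le1$ on $I$, and $H>0$ in its interior. Therefore
$$D(\lambda,Q)\ge\sum_\square D(\kappa,\square)=|\kappa|.$$
Since $w>0$ on $\mathbb Z+\theta\mathbb Z$, the expansion (1.1) also gives
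$$\theta U(\lambda,Q)\le\sum_c w(s+c)\operatorname*{Res}_{u=c}G_\kappa(u)=w(s)+\theta|\kappa|.\qquad\square$$

Put $w_0=\theta^{-1}\max_{[-\theta,1]}w$.

**Lemma 2.2.** *There is $\eta>0$ such that, for $n\ge1$ and $r\ge0$,*
$$\mathbb E_ne^{\eta\ell}\le C\sqrt n,\qquad \mathbb E_nR_r\le Cne^{-\eta r},\qquad\int\sum_{i>r}x_i\,dP\le Ce^{-\eta r}.$$

*Proof.* An up step increases $\ell$ only when it adds the corner of $Q_\ell$, and then $\ell$ increases by one. By Lemma 2.1, at level $n$ this has conditional probability at most $w_0/(n+\tau)$. The first bound follows on choosing $(e^\eta-1)w_0=1/2$.

No box of $Q_r$ is addable when $\ell<r$. So Lemma 2.1 gives
$$\frac{\mathbb E_{n+1}R_r}{n+1+\tau}-\frac{\mathbb E_nR_r}{n+\tau}\le\frac{w_0M_n(\ell\ge r)}{(n+\tau)(n+1+\tau)}\le\frac{Ce^{-\eta r}}{(n+1)^{3/2}}.$$
Summation over $n$ gives the second bound. The third follows by weak convergence, applied to $1-x_1-\dots-x_r$. $\square$

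For $\lambda\in\mathbb Y_n$, let $p^\uparrow(Q)$ and $p^\downarrow(Q)$ be the probabilities that the added or removed box lies in $Q$. Put
$$\delta_r=|np^\uparrow(Q_r)-R_r|+|np^\downarrow(Q_r)-R_r|.$$

**Lemma 2.3.** *For $n,r\ge1$,*
$$\mathbb E_n\delta_r\le C,\qquad \mathbb E_n[R_{r-1}\delta_r]\le C(1+ne^{-\eta r}).$$

*Proof.* By Lemma 2.1, the functions $\delta^\uparrow=R_r+w_0-U(\cdot,Q_r)$ and $\delta^\downarrow=D(\cdot,Q_r)-R_r$ are nonnegative. Also $\delta_r\le\delta^\uparrow+\delta^\downarrow+C$.

For $n\ge0$ put $\vartheta=(n+1)/(n+\tau)$, so that $\vartheta+n|\vartheta-1|\le C$. By (1.3), $\mathbb E_{n+1}D(\cdot,Q_r)=\vartheta\,\mathbb E_nU(\cdot,Q_r)$. Hence
$$\mathbb E_{n+1}\delta^\downarrow+\vartheta\,\mathbb E_n\delta^\uparrow=\vartheta\,\mathbb E_n[R_r+w_0]-\mathbb E_{n+1}R_r\le C.$$
The last inequality holds because $R_r\le n$ at level $n$ and $R_r$ does not decrease under an up step.

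Adding a box in $Q_r$ increases $R_{r-1}$ by one. So (1.3) also gives
$$\mathbb E_{n+1}[R_{r-1}\delta^\downarrow]+\vartheta\,\mathbb E_n[(R_{r-1}+1)\delta^\uparrow]
=\vartheta\,\mathbb E_n[(R_{r-1}+1)(R_r+w_0)]-\mathbb E_{n+1}[R_{r-1}R_r].$$
For the same reasons, and because $R_r\le R_{r-1}$, the right side is at most $C\,\mathbb E_n[R_{r-1}+1]$. Now apply Lemma 2.2. $\square$

## 3. Coupling in equilibrium

**Theorem 3.1.** *For every $n\ge2$ there is a coupling $(\omega',\omega)$ of $\iota_n(M_n)$ and $P$ such that*
$$\sup_r\mathbb E|x_r(\omega')-x_r(\omega)|+\mathbb E\,d_*(\omega',\omega)\le\frac Cn,\qquad 
\mathbb E\sum_r|x_r(\omega')-x_r(\omega)|\le\frac{C\log n}n.\tag{3.1}$$

*Proof.* The second inequality follows from the first, with Lemma 2.2 used for $r>\eta^{-1}\log n$. We prove the first, and may assume $n\ge3$.

*Step 1. Duality.* For a finitely supported probability vector $v=(v_r)$, put
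$$d_v(x,x')=\sum_rv_r|x_r-x'_r|+d_*(x,x').$$
The set of couplings is convex and compact. The quantity $\mathbb E\,d_v$ is affine in $v$, and it is affine and continuous in the coupling. By the minimax theorem and Kantorovich duality, it suffices to prove
$$\Bigl|\mathbb E_n\pi_nf-\int f\,dP\Bigr|\le C/n\tag{3.2}$$
for all $f$ that are $1$-Lipschitz for $d_v$, with $C$ independent of $v$.

Normalize $f(0)=0$, so that $|f|\le2$. Extend $f$ to all square summable sequences in $[0,1]^\infty$, keeping this bound and the Lipschitz constant. For $y\in\mathbb R^n$ put $\bar f(y)=f(\bar y_1,\dots,\bar y_n,0,0,\dots)$, where $\bar y_r$ is the point of $[0,1]$ nearest to $y_r$. Since $x_r\le C/r$,
$$|f(x)-\bar f(x_1,\dots,x_n)|\le C/n\quad\text{on }\Omega.\tag{3.3}$$

*Step 2. A homogeneous function.* For $Y=(Y_0,\dots,Y_n)\in\mathbb R^{n+1}$, put
$$F(Y)=\bar f\bigl((Y_1,\dots,Y_n)/\max(Y_0,1)\bigr).$$
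This function is bounded and Lipschitz. Almost everywhere, $|\partial_rF|\le3$ for $r\ge1$, $|\partial_0F|\le3n$, and $|Y\cdot\nabla F|\le3n$. In the region $Y_0>1$ we have the better estimates
$$Y\cdot\nabla F=0,\qquad|\partial_rF|\le\frac1{Y_0}\Bigl(v_r+\frac{2|Y_r|}{Y_0}\Bigr),\qquad|\partial_0F|\le\frac1{Y_0}\Bigl(1+2\sum_{r\ge1}\frac{Y_r^2}{Y_0^2}\Bigr).\tag{3.4}$$

*Step 3. Smoothing.* Fix a Schwartz probability density on $\mathbb R$ whose Fourier transform is supported in $[-1,1]$. Let $V=(V_0,\dots,V_n)$ have independent coordinates with this density, and put $\widetilde F(Y)=\mathbb EF(Y+V)$.

For $N\ge n$ and $\lambda\in\mathbb Y_N$, let $\xi=\xi(\lambda)=(N,X_1,\dots,X_n)$. We claim that
$$|\widetilde F(\xi)-F(\xi)|+|\xi\cdot\nabla\widetilde F(\xi)|\le C/N.\tag{3.5}$$
We also claim that, for $\|\zeta\|_\infty\le s$ and $1\le r\le n$,
$$|\partial_0\widetilde F(\xi+\zeta)|\le\frac{C(1+s^2)}N,\qquad
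|\partial_r\widetilde F(\xi+\zeta)|\le\frac{C(1+s^2)}N\Bigl(v_r+\frac{X_r+1}N\Bigr).\tag{3.6}$$

To prove (3.6), apply (3.4) on the event $|\zeta_0+V_0|<N/2$, using $\sum X_r^2\le N^2$ and $n\le N$. The complementary event has probability at most $C(1+s^2)/N^2$. On it the global bounds $3n$ and $3$ suffice.

For the second term of (3.5), write
$$\xi\cdot\nabla\widetilde F(\xi)=\mathbb E[(\xi+V)\cdot\nabla F(\xi+V)]-\mathbb E[V\cdot\nabla F(\xi+V)].$$
On the event $|V_0|<N/2$, the first integrand vanishes. By (3.4), the second contributes at most
$$\frac CN+\frac CN\sum_{r\le n}\Bigl(v_r+\frac{X_r+1}N\Bigr)\le\frac{C}N.$$
The complementary event contributes $O(n/N^2)$. The first term of (3.5) is estimated in the same way: integrate $V\cdot\nabla F$ along the segment from $\xi$ to $\xi+V$ when $|V_0|<N/2$, and use $|F|\le2$ otherwise.

*Step 4. A difference identity.* Let $e_0,\dots,e_n$ be the standard basis. Put $\mathbf u_r=e_0+e_r$ for $1\le r\le n$, and $\mathbf u_{n+1}=e_0$. Adding a box in $S_r$, $r\le n$, changes $\xi$ by $\mathbf u_r$. Adding a box in $Q_n$ changes it by $\mathbf u_{n+1}$.

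Fix a real Schwartz function $\chi$ such that
$$\int\chi(s)e^{ias}\,ds=\frac{ia}{e^{ia}-1}\qquad\text{for }|a|\le2.$$
In particular, $\int\chi=1$. Put $J_r(Y)=\int\chi(s)\widetilde F(Y+s\mathbf u_r)\,ds$. Then
$$J_r(Y+\mathbf u_r)-J_r(Y)=\mathbf u_r\cdot\nabla\widetilde F(Y).$$
Indeed, both sides are convolutions of $F$ with Schwartz functions. The Fourier transforms of these functions are supported in $[-1,1]^{n+1}$ and agree there by the choice of $\chi$. With $B_r=\widetilde F-J_r$ we obtain
$$\widetilde F(Y+\mathbf u_r)-\widetilde F(Y)=\mathbf u_r\cdot\nabla\widetilde F(Y)+B_r(Y+\mathbf u_r)-B_r(Y).\tag{3.7}$$

By (3.6), $|B_r(\xi)|\le C/N$. The vector $\mathbf u_{r+1}-\mathbf u_r$ has no $e_0$ component. So for $r\le n$, (3.6) also gives
$$|B_{r+1}(\xi)-B_r(\xi)|+|(\mathbf u_{r+1}-\mathbf u_r)\cdot\nabla\widetilde F(\xi)|\le\frac CN\Bigl(v_r+v_{r+1}+\frac{R_{r-1}+1}N\Bigr).\tag{3.8}$$

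*Step 5. Summation over the levels.* For $r\le n$, let $p_r^\uparrow=p^\uparrow(S_r)$, $p_r^\downarrow=p^\downarrow(S_r)$, and $y_r=X_r/N$. For $r=n+1$, use $Q_n$ and $R_n$ in place of $S_r$ and $X_r$. These are three probability vectors, and $\sum y_r\mathbf u_r=\xi/N$. Define
$$\Phi_N=\mathbb E_N\Bigl[\widetilde F(\xi)-\sum_rp_r^\downarrow B_r(\xi)\Bigr].$$
Average (3.7) over an up step from $M_N$, and apply (1.3) to the term $B_r(\xi+\mathbf u_r)$. The result is
$$\Phi_{N+1}-\Phi_N=\mathbb E_N\Bigl[\frac{\xi\cdot\nabla\widetilde F}N+\sum_r(p_r^\uparrow-y_r)\,\mathbf u_r\cdot\nabla\widetilde F+\sum_r(p_r^\downarrow-p_r^\uparrow)B_r\Bigr].$$

In each of the two sums the coefficients add up to zero, and their tail sum beyond the index $r$ is at most $\delta_r/N$ in absolute value. Summation by parts, (3.5), (3.8), and Lemma 2.3 therefore give
$$|\Phi_{N+1}-\Phi_N|\le\frac C{N^2}\Bigl(1+\sum_{r\le n}\mathbb E_N\Bigl[\delta_r\Bigl(v_r+v_{r+1}+\frac{R_{r-1}+1}N\Bigr)\Bigr]\Bigr)\le\frac C{N^2}.$$
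Since $\Phi_N=\mathbb E_NF(\xi)+O(1/N)$, it follows that $|\mathbb E_NF(\xi)-\mathbb E_nF(\xi)|\le C/n$ for all $N\ge n$. Use (3.3) and let $N\to\infty$ to obtain (3.2). $\square$

## 4. The local limit theorem

Put $L_n=\sigma_{n+1}(T_n-1)$. The next lemma is known ([F], [P]); we include its short proof.

**Lemma 4.1.** *For $n\ge1$ we have $L_n=\sigma_n(p^\downarrow p^\uparrow-1)$. Consequently, $L_n\Lambda^n_m=\Lambda^n_mL_m$.*

*Proof.* Both sides of the first identity have zero row sums, so it suffices to compare the off-diagonal entries. At $(\lambda,\lambda+a-b)$, where $a\ne b$ are boxes, these are $U(\lambda,a)D(\lambda+a,b)$ and $D(\lambda,b)U(\lambda-b,a)$. Their ratio is
$$\frac{\varphi(c(a)-c(b))}{\varphi(c(b)+1-\theta-c(a))}=1.$$
It follows that $L_np^\downarrow=p^\downarrow L_{n-1}$, which gives the second identity. $\square$

**Lemma 4.2.** *For $m\le n$, $\lambda\in\mathbb Y_n$, $\mu\in\mathbb Y_m$, and $\omega\in\Omega$,*
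$$|\Lambda^n_m(\lambda,\mu)-\Lambda^\infty_m(\omega,\mu)|\le(m+2)^{Cm}\bigl(n^{-1}+d(\iota_n\lambda,\omega)\bigr).$$

*Proof.* Let $m\ge1$, and write $\dim\mu\,\mathcal P^*_\mu=\Psi(s_1,\dots,s_m)$. We first bound the coefficients of $\Psi$. For a diagram $\nu$ with at most $m$ rows, put $y_i=\nu_i-\theta(i-1)$. Summing $(c+1)^k-c^k$ over its boxes gives
$$\sum_{i=1}^m\bigl(y_i^k-(-\theta(i-1))^k\bigr)=\sum_{j=1}^k\binom k{j-1}s_j,\qquad k\le m.$$
These equations define $s_j$ for all $\nu\in\mathbb C^m$, and the polynomial identity defining $\Psi$ remains valid there.

Given complex $s_1,\dots,s_m$ with $|s_j|\le1$, solve the equations for $y$. The $k$th power sum of $y$ is at most $(Cm^2)^k$ in modulus. By Newton's identities, so is the $k$th elementary symmetric function. Hence $|y_i|\le2Cm^2$. By (1.7) and the inequality $\dim\mu\,\mathcal P_\mu\le p_1^m$ for nonnegative variables, we get $|\Psi|\le(Cm^3)^m$ on the unit polydisc. Cauchy's inequalities give the same bound for each coefficient of $\Psi$, and there are at most $(m+1)^m$ coefficients.

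Now $n^{-k}s_k(\lambda)=\int x^{k-1}d\rho_\lambda$ is bounded by $C^k$. By (1.5), it differs from $q_{k-1}(\omega)/k$ by at most $C^k(n^{-1}+d(\iota_n\lambda,\omega))$. In $n^{-m}\Psi$, the terms of lower weight carry a factor of at most $1/n$. Finally, since $\Lambda^n_m\le1$, replacing $n^{\downarrow m}$ by $n^m$ changes $\Lambda^n_m$ by at most $m^2/n$. $\square$

Let $h^{(n)}_k(\lambda,\kappa)=T_n^k(\lambda,\kappa)/M_n(\kappa)$. Let $h_t(\omega,\omega')$ be the continuous transition density of the diffusion with respect to $P$. Its existence is due to [Ko], and is also a by-product of the following proof.

**Theorem 4.3.** *Fix $t_0>0$. If $t\ge t_0$ and the integer $k\ge0$ satisfies $|k-n^2t|\le1$, then*
$$|h^{(n)}_k(\lambda,\kappa)-h_t(\omega,\omega')|\le C\bigl(n^{-1}+d(\iota_n\lambda,\omega)+d(\iota_n\kappa,\omega')\bigr)$$
*for all $\lambda,\kappa\in\mathbb Y_n$ and $\omega,\omega'\in\Omega$. Moreover, $C^{-1}\le h_t\le C$.*

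*Proof.* Let $\Pi_m$ be the kernel on $\mathbb Y_n$ that descends to level $m$ and then ascends to level $n$. By (1.3),
$$\frac{\Pi_m(\lambda,\kappa)}{M_n(\kappa)}=\mathcal K^n_m(\lambda,\kappa):=\sum_{\mu\in\mathbb Y_m}\frac{\Lambda^n_m(\lambda,\mu)\Lambda^n_m(\kappa,\mu)}{M_m(\mu)}.$$
Lemma 4.1 gives $L_n\Pi_m=\sigma_m(\Pi_{m-1}-\Pi_m)$, and $\Pi_n=1$. Thus $T_n^k$ is a mixture of the $\Pi_m$. The mixing law is the law at time $k$ of the death chain that starts at $n$ and moves from $m$ to $m-1$ with probability $\sigma_m/\sigma_{n+1}$. Diagonalizing its bidiagonal matrix, we find that the weight of $\Pi_m$ is
$$\sum_{j=m}^n\Bigl(1-\frac{\sigma_j}{\sigma_{n+1}}\Bigr)^k\frac{\sigma_{m+1}\cdots\sigma_n}{\prod_{m\le i\le n,\ i\ne j}(\sigma_i-\sigma_j)}.$$
Since $\sigma_i-\sigma_j=(i-j)(i+j-1+\tau)$, the last fraction equals $b_j(n)c_{jm}$, where
$$b_j(n)=\frac{n^{\downarrow j}}{(n+\tau)_j},\qquad c_{jm}=\frac{\sigma_{m+1}\cdots\sigma_j}{b_j(j)\prod_{i=m}^{j-1}(\sigma_i-\sigma_j)}.$$
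Therefore
$$h^{(n)}_k=\sum_{j=0}^n\Bigl(1-\frac{\sigma_j}{\sigma_{n+1}}\Bigr)^kb_j(n)\sum_{m\le j}c_{jm}\mathcal K^n_m.$$

Define $\mathcal K^\infty_m$ in the same way from $\Lambda^\infty_m$, and consider the series
$$h_t=\sum_{j\ge0}e^{-\sigma_jt}\sum_{m\le j}c_{jm}\mathcal K^\infty_m.\tag{4.1}$$
We have $|c_{jm}|\le(j+2)^{Cj}$. By (1.2), $1/M_m(\mu)\le(m+2)^{Cm}$. Hence (4.1) converges uniformly for $t\ge t_0$, its sum is bounded, and its terms with $j>n$ contribute $O(1/n)$.

For bounded $n$ the estimate of the theorem is now trivial, so let $n$ be large. For $j\le n$ we have $0\le1-b_j(n)\le Cj^2/n$ and
$$\bigl|(1-\sigma_j/\sigma_{n+1})^k-e^{-\sigma_jt}\bigr|\le Cn^{-1}(1+\sigma_j)e^{-\sigma_jt_0/4}.$$
The latter follows from $k/\sigma_{n+1}=t(1+O(1/n))$ and from $0\le e^{-kx}-(1-x)^k\le kx^2e^{-(k-1)x}$ on $[0,1]$. Lemma 4.2 bounds $\mathcal K^n_m-\mathcal K^\infty_m$. Since $\sum_j(j+2)^{Cj}e^{-\sigma_jt_0/4}<\infty$, termwise comparison proves the estimate. Together with (0.1) and $\iota_n(M_n)\to P$, it identifies (4.1) as the transition density.

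It remains to bound $h_t$ from below. Since $\mathcal K^n_0=1$, the density $h^{(n)}_k$ is at least the probability that the death chain has reached $0$ by time $k$. The holding times of that chain are independent and geometric, with means $\sigma_{n+1}/\sigma_m$. Choose $m_0$ with $\sum_{m>m_0}\sigma_m^{-1}\le t_0/8$. For large $n$, the time spent above $m_0$ is at most $k/2$ with probability at least $1/2$. Each of the other $m_0$ holding times is at most $k/(2m_0)$ with probability bounded away from zero. So $h^{(n)}_k\ge C^{-1}$, and we let $n\to\infty$. $\square$

**Theorem 4.4.** *Let $n\ge2$, and let the chain and the diffusion start at $\lambda\in\mathbb Y_n$ and $\iota_n\lambda$. Suppose that the times $t_1,\dots,t_p$ satisfy $t_1\ge t_0$ and $t_{i+1}-t_i\ge t_0$. Then the vectors $(\omega_n(t_i))_{i\le p}$ and $(\omega(t_i))_{i\le p}$ can be coupled so that each pair $(\omega_n(t_i),\omega(t_i))$ satisfies (3.1). The constant depends only on $\theta,z,z',t_0,p$.*

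*Proof.* Let $\Gamma$ be the product of $p$ copies of the coupling of Theorem 3.1. The two vectors have densities $g'$ and $g$ with respect to the marginals of $\Gamma$. These densities are products of transition densities. By Theorem 4.3 and (1.6), they are bounded and $\int|g'-g|\,d\Gamma\le C/n$.

The measure $\min(g',g)\Gamma$ has mass at least $1-C/n$, and its marginals are dominated by the required laws. Complete it to a coupling in any way. Its own contribution to (3.1) is controlled by Theorem 3.1. The added part contributes $O(1/n)$, because all the distances in (3.1) are at most $2$. $\square$

In view of (1.6), this proves the upper bounds in (0.2).

## 5. Lower bounds

**Theorem 5.1.** *For all large $n$, all initial diagrams, all $t\ge t_0$, and all $K$,*
$$\mathcal W_K(\omega_n(t),\omega(t))\ge\frac{\min(K,\log n)}{Cn},\qquad\mathcal W(\omega_n(t),\omega(t))\ge\frac1{Cn}.$$

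We will show that the first $C^{-1}\log n$ coordinates of $n\omega(t)$ typically stay away from the lattice. This needs two lemmas.

**Lemma 5.2.** *On $(0,1)$, the law of $x_r$ under $P$ has a density $g_r(x)/(x(1-x))$. The supremum and the total variation of $g_r$ are bounded uniformly in $r$.*

*Proof.* Let $\psi\in C_c^\infty(\mathbb R)$. At level $N$ write $y=X_r/N$ and $a_N=\mathbb E_N[y\psi(y)]$. By Lemma 2.3, $p^\uparrow(S_r)$ and $p^\downarrow(S_r)$ differ from $y$ by at most $C/N$ in mean. The conditional mean increment of $y$ under an up step is $(p^\uparrow(S_r)-y)/(N+1)$. So Taylor's formula gives $a_{N+1}-a_N=O_\psi(N^{-2})$.

By (1.3),
$$\mathbb E_N\Bigl[p^\uparrow(S_r)\,\psi\Bigl(y+\frac{1-y}{N+1}\Bigr)\Bigr]=\mathbb E_{N+1}[p^\downarrow(S_r)\psi(y)].$$
Replace both probabilities by $y$, at a cost of at most $C\|\psi\|_\infty/N$. Expand $\psi$, multiply by $N$, and let $N\to\infty$. We get
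$$\Bigl|\int x_r(1-x_r)\psi'(x_r)\,dP\Bigr|\le C\|\psi\|_\infty.$$
Thus the law of $x_r$, multiplied by $x(1-x)$, is a compactly supported measure whose distributional derivative has total variation at most $C$. $\square$

**Lemma 5.3.** *There is $\eta'>0$ such that $M_n(\ell\le2\eta'\log n)\to0$.*

*Proof.* For small $\varepsilon>0$, the polynomial $w-\varepsilon$ again corresponds to parameters of the principal or complementary series. Let $\widetilde M_n$ be the z-measure with those parameters. By (1.2),
$$\frac{M_n(\lambda)}{\widetilde M_n(\lambda)}\le\frac{(\tau-\varepsilon/\theta)_n}{(\tau)_n}\prod_{\square\in\lambda}\Bigl(1+\frac C{1+c(\square)^2}\Bigr)\le C^{\ell+1}n^{-\varepsilon/\theta},$$
because the product over each strip is bounded. Sum over the diagrams with $\ell\le2\eta'\log n$, and take $\eta'$ small. $\square$

*Proof of Theorem 5.1.* Let $\langle x\rangle$ be the distance from $x$ to $\frac12\mathbb Z$. In any coupling,
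$$n|x_r(\omega_n(t))-x_r(\omega(t))|\ge\langle nx_r(\omega(t))\rangle.$$
By Theorem 4.3, the law of $\omega(t)$ is at least $C^{-1}P$. For the first inequality it therefore suffices to show that $\int\langle nx_r\rangle\,dP\ge1/32$ for all $r\le\eta'\log n$.

Let $I=[b/n,1-b/n]$, where $b$ is a large constant. By Lemma 5.2, the density of $x_r$ on $I$ has supremum and variation at most $Cn/b$. The function $\langle nx\rangle-1/8$ has a primitive bounded by $1/n$. Integration by parts gives
$$\int\langle nx_r\rangle\,dP\ge\tfrac18P(x_r\in I)-C/b.$$
Fix $b$ so that $C/b\le1/32$.

A nonempty diagram contains the corner of $Q_{\ell-1}$, and hence the rectangle spanned by that box. If $\ell>2\eta'\log n$ and $r\le\eta'\log n$, then (1.4) shows that $X_r\ge C^{-1}\log n$ for large $n$. Also $n-X_r\ge\ell-1$. By Lemma 5.3, Theorem 3.1, and Markov's inequality, $P(x_r\in I)\to1$ uniformly in $r\le\eta'\log n$. This proves the first inequality.

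For the second, note that $\int(x-\frac12)_+\,d\rho_\omega=\frac12(\alpha_1-\frac12)_+^2$. So if $\omega$ lies in the open set $O=\{3/4<\alpha_1<7/8\}$, then
$$d(\omega,\omega')\ge|\alpha_1(\omega)-\alpha_1(\omega')|/32\qquad\text{for all }\omega'.$$
The same integration by parts gives $\int_O\langle n\alpha_1\rangle\,dP\to P(O)/8$. This limit is positive because $P$ has full support. $\square$

## 6. Contraction

For $\lambda,\mu\in\mathbb Y_n$, put $\Delta(\lambda,\mu)=n^2W_1(\rho_\lambda,\rho_\mu)$. Since common boxes cancel, this is the least cost of a matching of $\lambda\setminus\mu$ with $\mu\setminus\lambda$, where a pair of boxes costs the absolute difference of their contents.

**Theorem 6.1.** (1) *The up–down steps from any $\lambda,\mu\in\mathbb Y_n$ can be coupled so that the resulting diagrams $\tilde\lambda,\tilde\mu$ satisfy*
$$\mathbb E\,\Delta(\tilde\lambda,\tilde\mu)\le(1-\sigma_2/\sigma_{n+1})\,\Delta(\lambda,\mu).$$

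(2) *The diffusions started at any $\omega,\omega'\in\Omega$ satisfy*
$$\mathcal W(\omega(t),\omega'(t))\le e^{-\sigma_2t}d(\omega,\omega').$$
*The exponent $\sigma_2=2(1+\tau)$ is the best possible.*

We use path coupling [BD]. The following lemma reduces the problem to diagrams that differ by the position of one box.

**Lemma 6.2.** *If $\lambda\ne\mu$, one can move a box of $\lambda\setminus\mu$ to a position in $\mu\setminus\lambda$ so that the result $\nu$ is a diagram and $\Delta(\lambda,\mu)=\Delta(\lambda,\nu)+\Delta(\nu,\mu)$.*

*Proof.* Split the skew diagrams $\lambda\setminus\mu$ and $\mu\setminus\lambda$ into connected components. Two of their boxes that are comparable in the coordinatewise order lie in the same component. Hence, of any two components, one lies strictly above and to the right of the other, and all its contents are larger.

Take the optimal matching that pairs the boxes in increasing order of content. Join two components by an edge if they contain a matched pair. When the edges are listed from left to right, each has an endpoint that has not occurred before. So the graph is a forest.

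In each component of $\lambda\setminus\mu$ mark a box removable from $\lambda$. In each component of $\mu\setminus\lambda$ mark a box addable to $\lambda$. Let each component select the edge that leads to the partner of its marked box. A forest has fewer edges than vertices, so some edge is selected by both of its endpoints. Exchanging partners within these two components does not change the cost. We may therefore assume that their marked boxes are matched to each other. These two boxes are incomparable, and moving one to the other gives $\nu$. $\square$

*Proof of Theorem 6.1.* We show that, from level $n$, an up step multiplies the mean of $\Delta$ by at most $1+2/(n+\tau)$, and a down step by at most $1-2/n$. By Lemma 6.2 and the gluing of couplings, it suffices to treat $\lambda=\kappa+a$ and $\mu=\kappa+b$. We denote boxes by their contents and assume $a<b$, so that $b-a\ge1+\theta$. Note that $\varphi$ increases on $(-\infty,-\theta)$ and decreases on $(1,\infty)$.

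Consider an up step. A box $x<a$ that is addable to $\mu$ is also addable to $\kappa$ and $\lambda$, and
$$U(\lambda,x)=U(\kappa,x)\varphi(x-a)\ge U(\kappa,x)\varphi(x-b)=U(\mu,x).$$
In the same way, $U(\lambda,x)\le U(\mu,x)$ for $x>b$. Take a maximal coupling of the boxes $x$ and $y$ added to $\lambda$ and $\mu$. Then either $x=y$, or $x\le b$ and $y\ge a$. In both cases
$$\Delta(\lambda+x,\mu+y)\le(b-a)+(y-x).$$
By (1.1), $\mathbb E[y-x]=2(b-a)/(n+\tau)$.

Consider a down step. A box $x<a$ that is removable from $\lambda$ is also removable from $\kappa$ and $\mu$, and
$$D(\lambda,x)=\frac{D(\kappa,x)}{\varphi(a-x)}\le\frac{D(\kappa,x)}{\varphi(b-x)}=D(\mu,x).$$
In the same way, $D(\lambda,x)\ge D(\mu,x)$ for $x>b$. In a maximal coupling of the removed boxes, either $x=y$, or $x\ge a$ and $y\le b$. In both cases
$$\Delta(\lambda-x,\mu-y)\le(b-a)-(y-x).$$
Inverting the series (1.1) gives $\mathbb E[y-x]=2(b-a)/n$.

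Claim (1) follows, because
$$\Bigl(1+\frac2{n+\tau}\Bigr)\Bigl(1-\frac2{n+1}\Bigr)=1-\frac{\sigma_2}{\sigma_{n+1}}.$$
To obtain (2), iterate (1) $[n^2t]$ times and pass to the limit using (1.5) and (0.1). The exponent is optimal because $q_1$ is Lipschitz and, by (1.8), $Aq_1=-\sigma_2q_1+\text{const}$. $\square$

## 7. The rate uniformly in time

**Theorem 7.1.** (1) *For all $n$, all initial diagrams, and all $t\ge0$,*
$$\mathcal W(\omega_n(t),\omega(t))\le C/\sqrt n.$$

(2) *If $n$ is large and all rows and columns of the initial diagram have length at most $2\sqrt n$, then*
$$\sup_{0\le t\le1/n}\mathcal W(\omega_n(t),\omega(t))\ge1/(C\sqrt n).$$

The proof of (1) rests on the following estimates.

**Lemma 7.2.** (i) *If $\kappa$ has the law $\Lambda^\infty_n(\omega,\cdot)$, then $\mathbb E\,d(\iota_n\kappa,\omega)\le C/\sqrt n$.*

(ii) *If $\kappa$ has the law $T_n^N(\lambda,\cdot)$ and $\omega=\iota_n\lambda$, then $\mathbb E\,d(\iota_n\kappa,\omega)\le C(1/n+N/n^2)^{1/2}$.*

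*Proof.* Assume $n\ge3$. Put $\varepsilon=1/n$ in case (i) and $\varepsilon=1/n+N/n^2$ in case (ii). Write $\omega=(\alpha,\beta)$ and $\iota_n\kappa=(\tilde\alpha,\tilde\beta)$. We first show that, for every quadrant $Q=Q_{k,l}$,
$$\mathbb E\,\frac{|\kappa\setminus Q|}n\ge\sum_{i\le k}\alpha_i+\sum_{j\le l}\beta_j-C\varepsilon(k^2+l^2).\tag{7.1}$$

By Lemma 2.1, a down step does not increase the expected proportion of boxes in $Q$. In case (i), apply this to diagrams whose images tend to $\omega$, and use Lemma 4.2. By Lemma 2.1 again, an up step from level $n$ increases the expected proportion by at most $w(l-\theta k)/(\theta n^2)$. This gives (7.1) in case (ii), the case $k=l=0$ being trivial.

At most $C(k^2+l^2)$ boxes lie outside $Q$ and also outside the first $k$ row strips and the first $l$ column strips. Hence
$$\mathbb E\Bigl[\sum_{i\le k}(\tilde\alpha_i-\alpha_i)+\sum_{j\le l}(\tilde\beta_j-\beta_j)\Bigr]\ge-C\varepsilon(k^2+l^2).$$
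Take $k=\#\{i:\alpha_i>s\}$ and $l=\#\{j:\theta\beta_j>s\}$, and integrate over $s>0$ against $2s\,ds$. We have $\int2sk^2\,ds=\sum(2i-1)\alpha_i^2\le1$, and similarly $\int2sl^2\,ds\le\theta^2$. Therefore
$$\mathbb E\Bigl[\sum_i\alpha_i^2(\tilde\alpha_i-\alpha_i)+\theta^2\sum_j\beta_j^2(\tilde\beta_j-\beta_j)\Bigr]\ge-C\varepsilon.\tag{7.2}$$

Next, $q_2=\sum\alpha_i^3+\theta^2\sum\beta_j^3$ equals $\Lambda^\infty_3g$ for some function $g$ on $\mathbb Y_3$. By Lemma 4.2, $\pi_nq_2=\Lambda^n_3g+O(1/n)$. We have $\Lambda^\infty_n\Lambda^n_3g=q_2$, and Lemma 4.1 gives $(T_n-1)\Lambda^n_3g=O(n^{-2})$. So in both cases
$$\mathbb E\,q_2(\iota_n\kappa)\le q_2(\omega)+C\varepsilon.\tag{7.3}$$

Let $x_r$ and $y_r$ be the coordinates of $\omega$ and $\iota_n\kappa$. By (7.2), (7.3), and the identity $y^3-x^3-3x^2(y-x)=(y-x)^2(y+2x)$,
$$\mathbb E\sum_r(y_r-x_r)^2(y_r+x_r)\le C\varepsilon.$$
Since $\sum(x_r+y_r)\le2$, the Cauchy–Schwarz inequality gives $\mathbb E\,d_*\le C\sqrt\varepsilon$. Now use (1.6). $\square$

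*Proof of Theorem 7.1* (1). For $t\ge1$ apply Theorem 4.4. Let $t\le1$. By Lemma 4.1,
$$T_N^{[N^2t]}\Lambda^N_n=\Lambda^N_n(1+L_n/\sigma_{N+1})^{[N^2t]}.$$
Letting $N\to\infty$ gives $T(t)\Lambda^\infty_n=\Lambda^\infty_ne^{tL_n}$.

Put $\omega=\iota_n\lambda$, and identify $\mathbb Y_n$ with its image in $\Omega$. Consider the four laws
$$\delta_\omega T(t),\qquad\delta_\omega T(t)\Lambda^\infty_n=\delta_\omega\Lambda^\infty_ne^{tL_n},\qquad\delta_\lambda e^{tL_n},\qquad\delta_\lambda T_n^{[n^2t]}.$$
We claim that consecutive laws are at distance $O(n^{-1/2})$ in $\mathcal W$. For the first pair this is Lemma 7.2(i).

The kernel $e^{tL_n}$ runs the chain for a Poisson number $N$ of steps, with mean $\sigma_{n+1}t$. So the claim for the second pair follows from Lemma 7.2(i), Theorem 6.1(1), and (1.5). For the third pair it follows from Lemma 7.2(ii) and the Markov property, because $\mathbb E|N-[n^2t]|\le Cn$. $\square$

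*Proof of Theorem 7.1* (2). We compare the two evolutions on the spatial scale $n^{-1/2}$. For $\rho=\rho_\omega$ or $\rho=\rho_\lambda$, define
$$m_j=n^{j/2}\int x^jd\rho,\qquad S(v)=\theta\sum_{j\ge0}(j+1)m_jv^{-j-2}.$$
Let $j\ge2$ be even. By Hölder's inequality, $|m_{i_1}\cdots m_{i_p}|\le1+m_j$ whenever $i_1+\dots+i_p\le j$. Write $\approx$ for equality up to $O_j(n^{-1/2}(1+m_j))$. We claim that
$$n^{-1}Am_j\approx\theta^{-1}[v^{-j-2}]\,S^2\qquad\text{on }\Omega,\tag{7.4}$$
$$n(T_n-1)m_j\approx\theta^{-1}[v^{-j-2}]\,(e^S+e^{-S})\qquad\text{on }\mathbb Y_n.\tag{7.5}$$

Formula (7.4) is a rescaling of (1.8). For (7.5), put $u=\sqrt n\,v$. We have $\log\varphi(s)=\theta s^{-2}+O(s^{-3})$ at infinity, so
$$[v^{-j-2}]\,(uG_\lambda(u))^{\pm1}\approx[v^{-j-2}]\,e^{\pm S}.$$
The coefficients of $v^{-j-1}$ and $v^{-j}$ in $uG_\lambda(u)$ are $O_j(1+m_j)$.

Let $\sqrt n\,a$ and $\sqrt n\,b$ be the contents of the added box and of the box removed afterwards. The left side of (7.5) is $\mathbb E[a^j-b^j]$. The residue formulas of §1.2 give
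$$\mathbb E\,a^j\approx\theta^{-1}[v^{-j-2}]\,e^S,\qquad\mathbb E\,b^j\approx-\theta^{-1}[v^{-j-2}]\,e^{-S}.$$
The second formula is first obtained for the enlarged diagram, in which $m_i$ is replaced by $m_i+a^i/n$. This replacement changes the coefficient by $O_j(n^{-1}(1+m_j+a^j))$, whose mean is negligible by the first formula. This proves (7.5).

Initially $m_j=O_j(1)$. By (7.4), (7.5), and Gronwall's lemma, $\mathbb E\,m_j=O_j(1)$ for both processes, for every even $j$ and all $t\le1/n$.

Suppose that (2) fails. Then, along some sequence of values of $n$ and initial diagrams, $\sqrt n\,\mathcal W(\omega_n(t),\omega(t))\to0$ uniformly in $t\le1/n$. Under optimal couplings, the two measures $\rho$, dilated by $\sqrt n$, are then at $W_1$ distance $o(1)$ in mean. Truncating $x^i$ and using the moment bounds, we see that the two values of each $m_i$ differ by $o(1)$ in mean. Since $|m_i|^{2p}\le m_{2ip}$, all moments of these variables are bounded. Hence every fixed polynomial in the $m_i$ has the same expectation for the two processes up to $o(1)$, uniformly in $t\le1/n$.

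Now take $j=6$. The right sides of (7.5) and (7.4), as polynomials in the $m_i$, differ by the constant
$$\theta^{-1}[v^{-8}]\,\frac{S^4}{12}=\frac{\theta^3}{12}.$$
Sum (7.5) over the first $n$ steps, and integrate (7.4) over $0\le t\le1/n$. We find that at time $1/n$ the two expectations of $m_6$ differ by $\theta^3/12+o(1)$. This contradicts the preceding paragraph. $\square$
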